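\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}^{\mathbb{Q}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\bx}{{\bf x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\allowdisplaybreaks

\title{Super-Quadratic Path Dependent FBSDEs with Multiplicative Noise in Brownian and L\'evy Settings}
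\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider backward SDEs with jumps whose generator may grow faster than quadratically and whose data are functionals of the path of a forward SDE. The existing theory of such equations needs additive noise. Here the diffusion and the jump coefficient may depend on the forward path and may degenerate. For Lipschitz data we obtain a unique solution with bounded control variables if the generator is convex or concave, or satisfies a weaker one-sided condition, however fast it grows. Locally Lipschitz data are treated as well. Without a one-sided condition the critical growth is $|z|^2\log\log|z|$. The equation is well posed for local Lipschitz constants of order $|z|(\log\log|z|)^\alpha$ with $\alpha<1$, and for every $\alpha>1$ there are bounded Lipschitz data with no bounded solution.

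The estimates are carried out under the measure which linearizes the equation. Under this measure the drift of the backward process dominates the drift added to the forward process. This fact replaces the BMO bounds of the quadratic theory.
\end{abstract}

\noindent\textit{Keywords:} super-quadratic BSDEs, L\'evy driven BSDEs, multiplicative noise, path dependent coefficients, existence and uniqueness

\section{Introduction}

Backward stochastic differential equations (BSDEs) with Lipschitz generators were solved in \cite{PP} for Brownian motion and in \cite{TL,BBP} in the presence of jumps. Kobylanski \cite{Kob} showed that quadratic growth in the control variable is admissible for all bounded terminal conditions. Delbaen, Hu and Bao \cite{DHB} proved that one cannot go further: for a convex super-quadratic generator, bounded solutions may fail to exist and are never unique. The super-quadratic theory therefore relies on regular data, from which a pointwise bound for the control variable is derived. We refer to \cite{DHB,Richou,MR,CN} for the Brownian setting and to \cite{GS} for the L\'evy setting. The recent paper of Geiss, Labart, Richou and Steinicke \cite{GLRS} allows unbounded, locally Lipschitz functionals of the path of a forward jump diffusion.

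\paragraph{}
In the super-quadratic results just quoted the forward noise is additive. The authors of \cite{GLRS} explain that deterministic diffusion and jump coefficients are essential for their method. They also note that for state dependent coefficients no result seems to be available beyond quadratic growth, since BMO estimates are then missing. The obstacle is a circular estimate. The process $Z$ is an expectation of the derivative of the forward flow, taken under a measure that gives the Brownian motion the drift $\nabla_zf(Z)$. For multiplicative noise this derivative can be as large as $\exp(C\int|\nabla_zf(Z)|ds)$. So the natural bound for $Z$ depends exponentially on $Z$ itself.

\paragraph{}
We address this problem for the system \eqref{forward}--\eqref{fbsde} below. All forward coefficients are Lipschitz functionals of the path, and no ellipticity is assumed. Our results relate to earlier work as follows.
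\begin{itemize}
\item For Lipschitz data and a generator which is convex or concave in $(z,u)$, Theorem \ref{thm:lip} gives a unique solution with bounded $Z$ and $U$. There is no restriction on the growth of the generator. The one-sided condition that we actually use also covers non-convex Hamiltonians of differential games. With multiplicative noise, bounds for $Z$ were known for quadratic generators, see \cite{Richou,BR,FT}.
\item Theorem \ref{thm:loc} allows data with local Lipschitz constant $|\bx|_\infty^r$ and generators with local Lipschitz constant $|z|^\ell$. With jumps we need $r\ell(\ell+1)<1$. For Brownian noise and coercive generators we reach $r\ell<1$, and the bound $1$ cannot be increased even for additive noise. The range in \cite{GLRS} is $r\ell\le\frac12$, for additive noise and without a one-sided condition.
\item For generators without a one-sided condition, Theorems \ref{thm:lip} and \ref{thm:counter} locate the critical growth at $|z|^2\log\log|z|$. Thus the quadratic result of Briand and Richou \cite{BR} extends beyond quadratic growth, but not to any higher power. For additive noise and Lipschitz data no such barrier exists, see \cite{CN}.
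\item For Markovian equations there are related results on partial differential equations. The quantity $p\cdot\nabla_pH-H$, which is behind our one-sided condition, is central in the weak Bernstein method of Barles \cite{Barles}. Convex Hamiltonians with superlinear data are studied in \cite{DL}. Those arguments are finite dimensional.
\end{itemize}

\paragraph{}
The proofs are based on the following observation. Under the linearizing measure, the drift of $Y$ is essentially $Z\cdot\nabla_zf(Z)-f(Z)$. For convex $f$ this is a superlinear function of $|\nabla_zf(Z)|$. Since $Y$ stays close to a known process, $\int|\nabla_zf(Z)|ds$ has all exponential moments \emph{under this measure}, and the circle is broken. If the drift can have both signs, only a doubly exponential bound survives. The counterexample shows that this loss really occurs.

Several ingredients come from earlier papers. Optimal changes of measure for convex generators were used in \cite{DHB,DHR}. The comparison with the solution for the generator $f(\cdot,0)$ is taken from \cite{BR}. Truncating the generator and then showing that the truncation is inactive is the approach of \cite{Richou,CN,GLRS}. Continuation by means of a Lipschitz decoupling field goes back to \cite{Delarue}, see also \cite{MWZZ,HRT}.

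\paragraph{}
Section \ref{sec:setting} fixes the notation, and Section \ref{sec:main} states the results. Sections \ref{sec:forward} and \ref{sec:lip} contain estimates for the forward equation and for BSDEs with bounded control variables. The three theorems are proved in Sections \ref{sec:apriori}, \ref{sec:loc} and \ref{sec:counter}. An elementary exponential estimate is recalled in the appendix.

\section{Setting and notations}\label{sec:setting}

Fix $T>0$. Let $W$ be a $d$-dimensional Brownian motion, and let $\nN$ be an independent Poisson random measure on $]0,T]\times\R_0$ with intensity $dt\,\nu(dv)$. Here $\R_0=\R\setminus\{0\}$ and $\nu$ is a L\'evy measure, possibly zero. We write $\tilde\nN$ for the compensated measure, $(\fF_t)$ for the augmented natural filtration and $\E_t$ for $\E[\,\cdot\,|\fF_t]$. We also fix a constant $K\ge1$ and a bounded function $\kappa\ge0$ in $L^2(\nu)$.

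\subsection{Paths and control variables}

\begin{itemize}
\item $D$ is the space of c\`adl\`ag paths $\bx\colon[0,T]\to\R^n$, with the $\sigma$-algebra generated by the coordinates. We put $|\bx|_\infty=\sup_t|\bx_t|$ and $\lr{\bx}=1+|\bx|_\infty$. The path stopped at $t$ is $\bx^t$, and the path stopped just before $t$ is $\bx^{t-}$.
\item $\HH=\R^d\times L^2(\nu)$ is a Hilbert space with norm $\|\cdot\|$. For $\zeta=(z,u)$ and $q=(a,\gamma)$ in $\HH$ the inner product is $q\cdot\zeta=a\cdot z+\int\gamma u\,d\nu$.
\item We set $\KK_R=\{(z,u):|z|\le R,\ |u|\le R\kappa\}$, $\KK=\bigcup_R\KK_R$ and $|\zeta|_\kappa=\min\{R:\zeta\in\KK_R\}$. The projection of $\HH$ onto the closed convex set $\KK_R$ is $\pi_R$. Moreover,
$$|q|_*:=|a|+\int|\gamma|\kappa\,d\nu=\max_{\zeta\in\KK_1}q\cdot\zeta.$$
\item For a predictable process $\zeta=(Z,U)$ we abbreviate $\int\zeta\,d\mM=\int Z\,dW+\int U\,d\tilde\nN$. The space of such processes with $\E\int_0^T\|\zeta_s\|^2ds<\infty$ is $L^2(\mM)$. The space of adapted c\`adl\`ag $Y$ with $\E|Y|_\infty^2<\infty$ is $\mathcal S^2$.
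\end{itemize}
Where predictability is needed, c\`adl\`ag arguments are replaced by their left limits without further mention.

\subsection{Changes of measure}

A \emph{control} is a predictable $\HH$-valued process $q=(a,\gamma)$ such that $\|q\|$ is bounded by a constant and $\gamma\ge-1$. The stochastic exponential of $\int q\,d\mM$ is then a non-negative square integrable martingale. It defines a probability measure $\QQ\ll\PP$. By Girsanov's theorem \cite[Section III.3]{JS}, under $\QQ$ the process $W-\int a\,ds$ is a Brownian motion and $\nN$ has the compensator $(1+\gamma_s(v))ds\,\nu(dv)$.

Let $dV_s=-\mathsf f_sds+\zeta_sd\mM_s$ with $|\zeta|_\kappa$ bounded. Then $V-\int(q\cdot\zeta-\mathsf f)ds$ has a square integrable $\QQ$-martingale part and no other increments. We call $\mathsf f$ the \emph{driver} and $q\cdot\zeta-\mathsf f$ the \emph{$\QQ$-drift} of $V$.

\section{The main results}\label{sec:main}

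For $t\in[0,T]$ and $\zeta=(Z,U)$ we study
\begin{align}
X_t&=x+\int_0^tb(s,X^s)ds+\int_0^t\sigma(s,X^s)dW_s+\int_{]0,t]\times\R_0}\rho(s,X^{s-},v)\tilde\nN(ds,dv),\label{forward}\\
Y_t&=g(X)+\int_t^Tf(s,X^s,Y_s,\zeta_s)ds-\int_t^T\zeta_s\,d\mM_s.\label{fbsde}
\end{align}

\begin{definition}
A solution to \eqref{fbsde} is a pair $(Y,\zeta)\in\mathcal S^2\times L^2(\mM)$ such that $\zeta\in\KK$ a.e., the $ds$-integral converges absolutely a.s., and \eqref{fbsde} holds.
\end{definition}

\begin{assumption}[for $X$]\label{ass:X}
The functions $b,\sigma,\rho$ are measurable, with values in $\R^n$, $\R^{n\times d}$ and $\R^n$. For all arguments,
\begin{enumerate}[(1)]
\item $|b(t,0)|\le K$, \ $|\sigma(t,\bx)|\le K$ \ and \ $|\rho(t,\bx,v)|\le\kappa(v)$,
\item $|b(t,\bx)-b(t,\bx')|+|\sigma(t,\bx)-\sigma(t,\bx')|\le K|\bx-\bx'|_\infty$,
\item $|\rho(t,\bx,v)-\rho(t,\bx',v)|\le\kappa(v)|\bx-\bx'|_\infty$.
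\end{enumerate}
\end{assumption}

\begin{assumption}[for $(Y,Z,U)$]\label{ass:Y}
The functions $g\colon D\to\R$ and $f\colon[0,T]\times D\times\R\times\KK\to\R$ are measurable, and
$$f(t,\bx,y,\zeta)=f_1(t,\bx,y,\zeta)+f_2(t,\bx,y,z)$$
with measurable $f_1,f_2$. There are $r\in[0,1[$ and non-decreasing functions $\Gamma,\lambda\colon[0,\infty[\,\to[1,\infty[$ with the following properties. Arguments which are kept fixed are omitted.
\begin{enumerate}[(i)]
\item $|g(0)|+|f(t,0,0,0)|\le K$, \ $|f(y)-f(y')|\le K|y-y'|$, \ and
$$|g(\bx)-g(\bx')|+|f(\bx)-f(\bx')|\le K(\lr\bx+\lr{\bx'})^r|\bx-\bx'|_\infty.$$
\item There is a measurable $\HH$-valued map $\mathsf q(t,\bx,y,\zeta,\zeta')=(a,\gamma)$ with $\gamma\ge-1$ and $\|\mathsf q\|\le\Gamma(|\zeta|_\kappa\vee|\zeta'|_\kappa)$ such that, for all $\zeta,\zeta',\eta\in\KK$,
\begin{align}
f_1(\zeta')+\mathsf q\cdot(\zeta-\zeta')&\le f_1(\zeta),\label{S1}\\
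f_1(\zeta')+\mathsf q\cdot(\eta-\zeta')&\le f_1(0)+G(|\eta|_\kappa),\label{S2}
\end{align}
where $G(R):=(1+R)\Gamma(R)$.
\item $|f_2(z)-f_2(z')|\le\lambda(R)(1+|z|+|z'|)|z-z'|$ whenever $|z|,|z'|\le R$.
\end{enumerate}
\end{assumption}

Condition (ii) is the one-sided condition. It holds for convex generators, see Example \ref{ex}. The inequality $\gamma\ge-1$ is the usual comparison condition for BSDEs with jumps. Our main result concerns Lipschitz data.

\begin{thm}\label{thm:lip}
Let Assumptions \ref{ass:X} and \ref{ass:Y} hold with $r=0$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\lambda$ is bounded, and $\Gamma$ is arbitrary;
\item $\Gamma$ grows at most polynomially, and $\displaystyle\liminf_{R\to\infty}\frac{\lambda(R)}{\log\log R}=0$.
\end{enumerate}
Then \eqref{fbsde} has a solution such that, for some constant $C$,
$$|Y_t|\le C\lr{X^t},\qquad|Z_t|\le C,\qquad|U_t(v)|\le C\kappa(v).$$
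It is the only solution for which $|\zeta|_\kappa$ is bounded. Moreover $Y_t=w(t,X^t)$, where $w(t,\cdot)$ is Lipschitz with respect to $|\cdot|_\infty$, uniformly in $t$.
\end{thm}

The next theorem allows data that are only locally Lipschitz.

\begin{thm}\label{thm:loc}
Let Assumptions \ref{ass:X} and \ref{ass:Y} hold with $r>0$, $f_2=0$ and $\Gamma(R)=K(1+R^\ell)$ for some $\ell\ge1$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $r\ell(\ell+1)<1$;
\item $r\ell<1$, $\nu=0$ and $f(t,\bx,y,z)\ge f(t,\bx,y,0)+|z|^{\ell+1}/K-K$.
\end{enumerate}
Then \eqref{fbsde} has a solution such that, for some constant $C$,
$$|Y_t|\le C\lr{X^t}^{r+1},\qquad|Z_t|\le Ce^{C|X^t|_\infty},\qquad|U_t(v)|\le C\kappa(v)e^{C|X^t|_\infty}.$$
It is unique among all solutions for which there are a constant $C'$ and a non-decreasing function $\phi$ with
\begin{equation}\label{class}
|Y_t|\le C'\lr{X^t}^{r+1}\quad\text{and}\quad|\zeta_t|_\kappa\le\phi(\lr{X^t}).
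\end{equation}
\end{thm}

Finally, the iterated logarithm in Theorem \ref{thm:lip} is not an artefact of the proof.

\begin{thm}\label{thm:counter}
Let $\lambda\ge1$ be non-decreasing with
\begin{equation}\label{test}
\int^\infty\frac{dR}{\lambda(R)\,R\log R}<\infty.
\end{equation}
Let $d=1$, $n=2$, $\nu=0$ and $b=0$. There are a bounded Lipschitz coefficient $\sigma$, a bounded Lipschitz terminal function $g$, and a generator $f=f_2(t,z)$ with $f(t,0)=0$ satisfying Assumption \ref{ass:Y}(iii) for this $\lambda$, such that \eqref{fbsde} has no solution with
\begin{equation}\label{expmom}
\E e^{c|Y|_\infty}<\infty\quad\text{for all }c>0.
\end{equation}
In particular, there is no solution with $|Y_t|\le C\lr{X^t}$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item If $\lambda(R)=(\log\log R)^\alpha$ for large $R$, then Theorem \ref{thm:lip} applies for $\alpha<1$ and Theorem \ref{thm:counter} for $\alpha>1$. We do not settle the case $\alpha=1$. Nor do we know whether the range in Theorem \ref{thm:loc}(a) is optimal.
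\item The substitution $(Y,\zeta)\to(-Y,-\zeta)$ gives the same results when $-f(t,\bx,-y,-\zeta)$ satisfies the assumptions. This covers concave generators.
\item Uniqueness needs some restriction on $\zeta$, by \cite{DHB}.
\item The exponent in Theorem \ref{thm:loc}(b) cannot be improved. Let $X=W$, $g(\bx)=|\bx_T|^{r+1}$ and $f(z)=|z|^{\ell+1}$ with $r\ell>1$. For a constant control $a$, the $\QQ$-drift of $Y$ is at most $C|a|^{1+1/\ell}$. So a solution of polynomial growth would satisfy $Y_0\ge\E|W_T+aT|^{r+1}-CT|a|^{1+1/\ell}$ for all $a$, which is impossible.
\end{enumerate}
\end{rem}

\begin{example}\label{ex}
\begin{enumerate}[(a)]
\item Let $f_1$ be convex in $\zeta$. Suppose it has a measurable subgradient $\partial f_1=(a,\gamma)$ with $\gamma\ge-1$ which is bounded in $\HH$ on each $\KK_R$, uniformly in $(t,\bx,y)$. Take $\mathsf q=\partial f_1(\zeta')$. Then \eqref{S1} holds, and the left side of \eqref{S2} is at most $f_1(\eta)\le f_1(0)+\partial f_1(\eta)\cdot\eta$. So (ii) holds for a suitable $\Gamma$. Examples are $|z|^m$ with $m\ge1$, $e^{|z|}$, the entropic term $\int(e^u-1-u)d\nu$, and sums of these.
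\item The generators in \cite{GLRS} depend on $u$ through $H=\int h(t,u(v))(1\wedge|v|)\nu(dv)$. They are convex in $\zeta$ if they are convex in $(z,H)$ and $h$ is linear in $u$. The same holds if $h$ is convex in $u$ and the generator is also non-decreasing in $H$.
\item Let $f_1=\min_\iota f^\iota$, where the $f^\iota$ are as in (a) with common bounds, $f^\iota(0)-f_1(0)$ is bounded, and the minimum is attained at a measurable $\iota(\zeta)$. Then (ii) holds with $\mathsf q=\partial f^{\iota(\zeta)}(\zeta')$. This covers Hamiltonians of games in which only one player has unbounded controls, such as $\min_\iota|A_\iota z|^m$ for finitely many matrices $A_\iota$.
\end{enumerate}
\end{example}

\section{Exponential moments and sensitivity of the forward process}\label{sec:forward}

For $(t,\bx)\in[0,T]\times D$ we consider the solution of the forward equation on $[t,T]$ with past $\bx^t$, and call it the forward process started at $(t,\bx)$. Under Assumption \ref{ass:X} it exists, is unique and has moments of all orders. The constants in the next lemma do not depend on the control, which is the point of the statement.

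\begin{lem}\label{lem:forward}
Let $X$ and $X'$ be started at $(t,\bx)$ and $(t,\bx')$. Let $q$ be a control which vanishes on $[0,t]$, and let $\tau\in[t,T]$ be a stopping time. Put
$$A_s=\int_t^s(1+|q_{s'}|_*)ds',\qquad\Delta_s=|X^s-(X')^s|_\infty.$$
There are constants $C_1\ge1$ and $C(\cdot)$, depending only on $T,K,\kappa,n,d$, such that for $k>0$ and $0<p\le2$
\begin{align}
\EQ\exp\big(k\lr{X^\tau}-C(k)A_\tau\big)&\le C(k)\,e^{kC_1\lr\bx},\label{F1}\\
\EQ\lr{X^\tau}^p&\le C(p)\big(\lr\bx^p+\EQ A_\tau^p\big),\label{F2}\\
\EQ\big(\Delta_\tau^2e^{-C_1A_\tau}\big)&\le C_1|\bx-\bx'|_\infty^2.\label{F3}
\end{align}
In particular, for $q=0$, all exponential moments of $|X|_\infty$ are finite.
\end{lem}

\begin{proof}
The $\QQ$-drift of $X$ is $b+\sigma a+\int\rho\gamma\,d\nu$. Its martingale part $\mathsf m$ has jumps bounded by $\sup\kappa$. The predictable quadratic variation of $\mathsf m$ has density $|\sigma|^2+\int|\rho|^2(1+\gamma)d\nu\le C(1+|q|_*)$. Gronwall's lemma gives
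$$\lr{X^s}\le C_1\Big(\lr\bx+A_s+\sup_{s'\le s}|\mathsf m_{s'}|\Big).$$
For $p\le2$ the Burkholder--Davis--Gundy inequality yields $\EQ\sup_{s\le\tau}|\mathsf m_s|^p\le C\,\EQ A_\tau^{p/2}$, and \eqref{F2} follows.

For each real $k'$ and each coordinate $\mathsf m^i$, the process $\exp(k'\mathsf m^i-C'A)$ is a supermartingale if $C'=C'(k')$ is large, because the jumps are bounded. Its supremum $V$ satisfies $\QQ(V\ge y)\le1/y$, so $\EQ V^{1/2}\le2$. Taking $k'=\pm2\sqrt n\,kC_1$ and summing over the coordinates and signs gives \eqref{F1}.

In the same way, the $\QQ$-drift of $X-X'$ is bounded by $C\Delta(1+|q|_*)$, and the density of its predictable quadratic variation by $C\Delta^2(1+|q|_*)$. Let $\tau_j=\inf\{s:A_s\ge j\varepsilon\}\wedge\tau$. By Doob's inequality, with norms in $L^2(\QQ)$,
$$\|\Delta_{\tau_{j+1}}\|_2\le\|\Delta_{\tau_j}\|_2+C(\varepsilon+\sqrt\varepsilon)\|\Delta_{\tau_{j+1}}\|_2.$$
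These norms are finite since $d\QQ/d\PP\in L^2$. Fix $\varepsilon$ with $C(\varepsilon+\sqrt\varepsilon)\le\frac12$. Then $\|\Delta_{\tau_j}\|_2\le2^j|\bx-\bx'|_\infty$. On $\{j\varepsilon\le A_\tau<(j+1)\varepsilon\}$ we have $\tau=\tau_{j+1}$. Hence
$$\EQ\big(\Delta_\tau^2e^{-2A_\tau/\varepsilon}\big)\le\sum_{j\ge0}e^{-2j}4^{j+1}|\bx-\bx'|_\infty^2.$$
The series converges, and \eqref{F3} follows after increasing $C_1$.
\end{proof}

\section{Bounds for the BSDE under Lipschitz conditions}\label{sec:lip}

\subsection{The decoupling field and bounds for $Z$ and $U$}

In this subsection the terminal function is Lipschitz. The generator $F$ is defined for all $\zeta\in\HH$ and is Lipschitz in $(\bx,y,\zeta)$, and $F(\cdot,0,0,0)$ is bounded. For each starting point $(t,\bx)$ the BSDE then has a unique solution in $\mathcal S^2\times L^2(\mM)$, see \cite{TL,BBP}. The value $w(t,\bx):=Y_t$ is deterministic and depends only on $\bx^t$.

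The Picard iterates of both equations are functionals of the noise after time $t$, and they can be chosen measurably in $(\bx,\omega)$, see \cite{SY}. Hence $w(t,\cdot)$ is measurable. By independence of the increments and uniqueness, $Y_s=w(s,X^s)$ a.s.\ for each $s\ge t$.

Let $K$ and $K_F$ be the Lipschitz constants of $F$ in $y$ and in $\zeta$. It\^o's formula gives the standard estimate, for $t\le t_1$,
\begin{multline}\label{L2}
|w(t,\bx)-w(t,\bx')|^2\le e^{(1+2K+K_F^2)(t_1-t)}\,\E\Big(|w(t_1,X)-w(t_1,X')|^2\\
+\int_t^{t_1}|F(s,X^s,Y_s,\zeta_s)-F(s,(X')^s,Y_s,\zeta_s)|^2ds\Big).
\end{multline}
In particular $w(t,\cdot)$ is Lipschitz with some constant $L'$ that does not depend on $t$. The constant $C_0$ in the next lemma depends neither on $F$ nor on $L'$.

\begin{lem}\label{lem:ZU}
There is $C_0=C_0(T,K,\kappa,n,d)$ with the following property. Let $\Lambda$ be a non-decreasing function such that
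$$|w(s,\bx)-w(s,\bx')|\le\Lambda(\lr\bx\vee\lr{\bx'})\,|\bx-\bx'|_\infty\quad\text{for all }s\ge t_0.$$
Then every solution started at a time $t\ge t_0$ satisfies $|\zeta_s|_\kappa\le C_0\Lambda(\lr{X^s}+C_0)$ a.e.
\end{lem}

\begin{proof}
Let $t\le s<s+h\le T$, and put $\delta=|X^{s+h}-X^s|_\infty$ and $\bar W=W_{s+h}-W_s$. Then $\E_s\delta^2\le C(h+h^2\lr{X^s}^2)$. Write $F_{s'}$ for the generator along the solution. Since $w(s+h,X^s)$ is $\fF_s$-measurable,
$$\E_s\int_s^{s+h}Z_{s'}ds'=\E_s\Big(\big(w(s+h,X^{s+h})-w(s+h,X^s)\big)\bar W\Big)+\E_s\Big(\bar W\int_s^{s+h}F_{s'}ds'\Big).$$
We split the first term according to whether $\delta\le1$. By H\"older's and Markov's inequalities it is bounded by
$$C\Lambda(\lr{X^s}+1)\big(h+h^{3/2}\lr{X^s}\big)+CL'h^{5/4}\lr{X^s}^{3/2}.$$
The $L^1$-norm of the second term is at most $Ch(\E\int_s^{s+h}F_{s'}^2ds')^{1/2}$. Summed over a partition of mesh $h$, these norms are $O(\sqrt h)$. Along dyadic partitions, the step processes with values $h^{-1}\E_s\int_s^{s+h}Z_{s'}ds'$ converge to $Z$ in $L^2(dt\otimes\PP)$. Therefore $|Z_s|\le C\Lambda(\lr{X^s}+1)$ a.e.

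For the jumps, take expectations in the BSDE started at $(s,\bx)$. This gives $|w(s+h,\bx^s)-w(s,\bx)|\le C'\lr\bx\sqrt h$, where $C'$ may depend on the data. So, almost surely, for all pairs of times in a countable dense set containing $T$,
$$|Y_{s+h}-Y_s|\le\Lambda(\lr{X^{s+h}})\,|X^{s+h}-X^s|_\infty+C'\lr{X^s}\sqrt h.$$
Let the interval shrink to the time of an atom $(s,v)$ of $\nN$. We obtain
$$|U_s(v)|\le\Lambda(\lr{X^{s-}}+\sup\kappa+1)\,\kappa(v).$$
The set where this inequality fails is predictable and a.s.\ contains no atom of $\nN$. Hence it is a null set for $\PP\otimes ds\otimes\nu$.
\end{proof}

\subsection{Linearization}

Suppose that a process $V$ has $\QQ$-drift at least $-K|V|-\psi$ on $[t,\tau]$, and that $|V|_\infty$ and $\int|\psi|ds$ are $\QQ$-integrable. Put $E_s=\exp(K\int_t^s\operatorname{sgn}V_{s'}ds')$. Then $EV+\int E\psi\,ds$ is a submartingale, so
\begin{equation}\label{gron}
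V_t\le\EQ_t\Big(E_\tau V_\tau+\int_t^\tau E_s\psi_sds\Big),\qquad e^{-KT}\le E\le e^{KT}.
\end{equation}

\begin{lem}\label{lem:lin}
Let Assumption \ref{ass:Y} hold and let $X'$ be a forward process. Let $Y,Y'\in\mathcal S^2$ have on $[t,\tau]$ integrands $\zeta,\zeta'$ which are bounded in $|\cdot|_\kappa$, and the drivers
$$f(s,(X')^s,Y_s,\zeta_s)+\varphi_s\qquad\text{and}\qquad f(s,(X')^s,Y'_s,\zeta'_s)+\varphi'_s,$$
where $\int(|\varphi|+|\varphi'|)ds\in L^2$. On $]t,\tau]$ define
$$q^1=\mathsf q(\zeta,\zeta'),\qquad\beta=\frac{f_2(Z')-f_2(Z)}{|Z'-Z|^2}(Z'-Z)\one_{Z'\ne Z},\qquad q=q^1+(\beta,0),$$
with the omitted arguments equal to $(s,(X')^s,Y'_s)$, and put $q=0$ elsewhere. Then $q$ is a control. The $\QQ$-drift of $Y'-Y$ is at least $-K|Y'-Y|-|\varphi|-|\varphi'|$, and
\begin{equation}\label{compare}
Y'_t-Y_t\le e^{KT}\,\EQ_t\Big(|Y'_\tau-Y_\tau|+\int_t^\tau(|\varphi_s|+|\varphi'_s|)ds\Big).
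\end{equation}
Moreover, for all $\theta\ge0$ and $\zeta^0\in\KK$,
\begin{equation}\label{lagr}
q^1\cdot(\zeta'-\zeta^0)-f_1(\zeta')+f_1(0)\ge\theta|q^1|_*-G(\theta+|\zeta^0|_\kappa).
\end{equation}
\end{lem}

\begin{proof}
Assumption \ref{ass:Y}(ii) and (iii) show that $q$ is a control. By \eqref{S1} and the choice of $\beta$ we have $f(\zeta')-f(\zeta)\le q\cdot(\zeta'-\zeta)$. This gives the bound for the drift, and \eqref{compare} follows from \eqref{gron}. For \eqref{lagr}, choose $e\in\KK_1$ with $q^1\cdot e=|q^1|_*$ and apply \eqref{S2} with $\eta=\zeta^0+\theta e$.
\end{proof}

We call $q$ the \emph{linearizing control} of the ordered pair $(Y,Y')$. Inequality \eqref{lagr} holds whatever $\zeta$ is. It says that a large control forces a large drift on $Y'$.

\subsection{The reference solution}

Let Assumption \ref{ass:Y} hold, and let $g$ and $f$ be in addition globally Lipschitz in $\bx$. Denote by $(Y^0,\zeta^0)$ the solution for the generator $f(t,\bx,y,0)$, and by $w^0$ its decoupling field. Apply \eqref{gron} with $q=0$ to $\pm Y^0$ and to differences of two such solutions. With \eqref{F2}, \eqref{F3} and Lemma \ref{lem:ZU} we get
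\begin{equation}\label{ref}
\begin{gathered}
|w^0(t,\bx)|\le C\lr\bx^{r+1},\qquad|\zeta^0_s|_\kappa\le C\lr{X^s}^r,\\
|w^0(t,\bx)-w^0(t,\bx')|\le C(\lr\bx+\lr{\bx'})^r|\bx-\bx'|_\infty.
\end{gathered}
\end{equation}
Here $C$ does not depend on the global Lipschitz constants.

\section{A priori estimate and proof of Theorem \ref{thm:lip}}\label{sec:apriori}

Let $r=0$. By \eqref{ref} there is $R_0$ such that $\zeta^0\in\KK_{R_0}$ for all starting points. For $R\ge R_0$ consider the truncated generator $f(t,\bx,y,\pi_R\zeta)$. It is Lipschitz, by \eqref{S1} and Assumption \ref{ass:Y}(iii). Let $w$ be its decoupling field. In this section constants may depend on $T,K,\kappa,n,d$ and on the functions $\Gamma$ and $\lambda$, but not on $R$ or $t_0$.

\begin{prop}\label{prop:apriori}
Suppose that every solution of the truncated equation started at a time $t\ge t_0$ satisfies $\zeta\in\KK_R$ a.e. Then for $t\ge t_0$ the function $w(t,\cdot)$ is Lipschitz with the constant
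$$\Lambda_R:=\exp\big(C\,G(e^{C\lambda(R)})\big).$$
\end{prop}

\begin{proof}
By assumption all these solutions solve the untruncated equation. We abbreviate $\lambda=\lambda(R)$.

\emph{Step 1: distance to the reference solution.} The driver of $Y^0$ equals $f(s,X^s,Y^0_s,\zeta^0_s)$ up to an error bounded by a constant, since $\zeta^0\in\KK_{R_0}$. We apply \eqref{compare} with $\tau=T$ to $(Y,Y^0)$ and to $(Y^0,Y)$. This gives
\begin{equation}\label{close}
|w(t,\bx)-w^0(t,\bx)|\le C\qquad\text{for }t\ge t_0.
\end{equation}
Together with \eqref{ref}, it follows that $|w(t,\bx)-w(t,\bx')|\le C(1+|\bx-\bx'|_\infty)$. So it suffices to treat $|\bx-\bx'|_\infty<1$.

\emph{Step 2: reduction to an exponential moment.} Let $(X,Y,\zeta)$ and $(X',Y',\zeta')$ be started at $(t,\bx)$ and $(t,\bx')$. Put $\tau=\inf\{s\ge t:\Delta_s\ge1\}\wedge T$. Then $\Delta_\tau\le1+2\sup\kappa$, so $\delta Y:=Y'-Y$ is bounded by a constant on $[t,\tau]$. Moreover $|\delta Y_\tau|\le C\Delta_\tau$. This follows from Step 1 on $\{\tau<T\}$ and from the Lipschitz continuity of $g$ on $\{\tau=T\}$.

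Let $q$ be the linearizing control of $(Y,Y')$ on $]t,\tau]$. Here $|\varphi|\le K\Delta$ and $\varphi'=0$. By \eqref{compare}, \eqref{F3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{reduce}
w(t,\bx')-w(t,\bx)\le C\,\EQ\Delta_\tau\le C|\bx-\bx'|_\infty\big(\EQ e^{C_1A_\tau}\big)^{1/2}.
\end{equation}

\emph{Step 3: energy estimates under $\QQ$.} Put $\delta Z=Z'-Z$. On $[t,\tau]$ the process $\delta Y$ is bounded and its $\QQ$-drift is at least $-C$. Apply It\^o's formula to $(\delta Y+C')^2$, where $C'$ is a bound for $|\delta Y|$. The jump terms are non-negative by convexity. Hence, for $s\in[t,T]$,
\begin{equation}\label{dZ}
\EQ_s\int_{s\wedge\tau}^\tau|\delta Z|^2ds'\le C.
\end{equation}

Now let $(Y^0,\zeta^0)$ be the reference solution started at $(t,\bx')$, and put $\tilde Y=Y'-Y^0$ and $\tilde Z=Z'-Z^0$. By \eqref{close}, $|\tilde Y|\le C$. The $\QQ$-drift of $\tilde Y$ on $[t,\tau]$ is
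\begin{align*}
\mathcal D={}&\big(q^1\cdot(\zeta'-\zeta^0)-f_1(\zeta')+f_1(0)\big)+\big(\beta\cdot\tilde Z-f_2(Z')+f_2(0)\big)\\
&+\big(f(s,(X')^s,Y^0,0)-f(s,(X')^s,Y',0)\big).
\end{align*}
Fix $\theta\ge1$ and set $\Psi=(\theta|q^1|_*-G(\theta+R_0))^+$. We use \eqref{lagr} once with this $\theta$ and once with $0$. It shows that the first bracket is at least $\Psi-G(R_0)$. Further,
\begin{equation}\label{beta}
|\beta|\le\lambda\,(1+2R_0+2|\tilde Z|+|\delta Z|),
\end{equation}
and the third bracket is bounded. Therefore
$$\mathcal D\ge\Psi-C_2\lambda\,(1+|\tilde Z|^2+|\delta Z|^2),$$
where $C_2$ does not depend on $\theta$. Take $c=2C_2\lambda+2$ and discard the non-negative jump terms in It\^o's formula. The $\QQ$-drift of $e^{c\tilde Y}$ is then at least
$$c\,e^{c\tilde Y}\big(\Psi+|\tilde Z|^2-C_2\lambda(1+|\delta Z|^2)\big).$$
Since $e^{-C\lambda}\le e^{c\tilde Y}\le e^{C\lambda}$, we conclude with \eqref{dZ} that
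\begin{equation}\label{bmo}
\EQ_s\int_{s\wedge\tau}^\tau\big(\Psi+|\tilde Z|^2+|\delta Z|^2\big)ds'\le B:=e^{C\lambda},
\end{equation}
where $B$ does not depend on $\theta$.

\emph{Step 4: conclusion.} By the definition of $\Psi$, by \eqref{beta} and by Young's inequality,
$$|q|_*\le\frac1\theta\big(\Psi+|\tilde Z|^2+|\delta Z|^2\big)+G(\theta+R_0)+C\lambda^2\theta.$$
Choose $\theta=2C_1B$. Then \eqref{bmo} and Lemma \ref{lem:khas} give
$$\EQ e^{C_1A_\tau}\le2\exp\big(C\,G(\theta+R_0)+C\lambda^2\theta\big).$$
Insert this into \eqref{reduce}, use $G(y)\ge y$, and interchange $\bx$ and $\bx'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
We may assume $\Lambda_R\ge K$. By \eqref{L2} and \eqref{F3} with $q=0$, there are $h_R>0$ and a constant $C_3\ge1$, independent of $R$, with the following property. If $w(t_1,\cdot)$ is $\Lambda_R$-Lipschitz, then $w(t,\cdot)$ is $C_3\Lambda_R$-Lipschitz for $t\in[t_1-h_R,t_1]$.

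We can choose $R\ge R_0$ such that
$$C_0C_3\Lambda_R\le R.$$
Indeed, in case (a) the constants $\Lambda_R$ are bounded. In case (b) we have $\log\Lambda_R\le e^{C\lambda(R)}$, and this is at most $\sqrt{\log R}$ along a sequence $R\to\infty$.

Assume that $w(t,\cdot)$ is $\Lambda_R$-Lipschitz for all $t\ge t_1$. This is true for $t_1=T$. Put $t_0=(t_1-h_R)^+$. Then $w(t,\cdot)$ is $C_3\Lambda_R$-Lipschitz for $t\ge t_0$. By Lemma \ref{lem:ZU}, all solutions started at a time $t\ge t_0$ satisfy $\zeta\in\KK_R$. By Proposition \ref{prop:apriori}, $w(t,\cdot)$ is $\Lambda_R$-Lipschitz for $t\ge t_0$. After finitely many steps we reach $t_0=0$.

So the truncation is never active, and we have a solution with $\zeta\in\KK_R$ for every starting point. The bound for $Y$ follows from \eqref{ref} and \eqref{close}. Two solutions with values in $\KK_{R'}$ solve the same Lipschitz equation, truncated at $R'$, and hence coincide.
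\end{proof}

\section{Proof of Theorem \ref{thm:loc}}\label{sec:loc}

Put $p=1+1/\ell$ and $m=r(\ell+1)$. In both cases $r\ell<1$, so
$$m<r+1<p\le2.$$
Condition (a) means $p-m>1$. Since $f_2=0$, linearizing controls have $q=q^1$. Choosing $\theta$ in \eqref{lagr} as a small multiple of $|q|_*^{1/\ell}$, we get a constant $c>0$ with
\begin{equation}\label{lagrp}
q\cdot(\zeta'-\zeta^0)-f(\zeta')+f(0)\ge c|q|_*^p-C\big(1+|\zeta^0|_\kappa^{\ell+1}\big).
\end{equation}
We will also use $A_\tau^p\le C(1+\int_t^\tau|q|_*^pds)$.

\subsection{Uniqueness}

Let $(Y,\zeta)$ and $(Y',\zeta')$ satisfy \eqref{class}. Fix $t$, put $B=\{Y'_t>Y_t\}$, and let $\tau=\inf\{s\ge t:\lr{X^s}\ge R\}\wedge T$. On $]t,\tau]$ both integrands are bounded. Let $q$ be the linearizing control of $(Y,Y')$ multiplied by $\one_B$.

By \eqref{lagrp} with $\zeta^0=0$, the $\QQ$-drift of $Y'$ on $B\times\,]t,\tau]$ is at least $c|q|_*^p-C\lr{X^s}^{r+1}$. Hence
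$$\EQ\int_t^\tau|q|_*^pds\le C\,\EQ\lr{X^\tau}^{r+1}.$$
Now \eqref{F2}, applied from time $0$, gives $\EQ\lr{X^\tau}^p\le C(1+\EQ\lr{X^\tau}^{r+1})$. As $r+1<p$, we have $\EQ\lr{X^\tau}^p\le C$ uniformly in $R$. Since $\QQ=\PP$ on $\fF_t$, inequality \eqref{compare} on $B$ yields
$$\E(Y'_t-Y_t)^+\le C\,\EQ\big(\lr{X^\tau}^{r+1}\one_{\tau<T}\big)\le CR^{r+1-p}.$$
Letting $R\to\infty$ and using symmetry, we get $Y=Y'$, and therefore $\zeta=\zeta'$.

\subsection{Bounds for the truncated equations}

Define $g^j$ and $f^j$ by projecting the path argument pointwise onto the ball of radius $j$ in $\R^n$. These data satisfy the assumptions of Theorem \ref{thm:loc} with the same constants. They also satisfy those of Theorem \ref{thm:lip}(a), with a constant depending on $j$. Let $w^j$ be the resulting decoupling field. All constants below are independent of $j$.

\begin{lem}\label{lem:loc}
Let $(X,Y,\zeta)$ be the solution for $(g^j,f^j)$ started at $(t,\bx)$. Let $\bar\zeta$ be any predictable process with $|\bar\zeta|_\kappa$ bounded, and let $q=\mathsf q(\bar\zeta,\zeta)$ on $]t,T]$, evaluated along $(X,Y)$ for the generator $f^j$. Then $|w^j(t,\bx)|\le C\lr\bx^{r+1}$, and for every $k>0$ there is $C_k$ such that
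\begin{equation}\label{expQ}
\EQ\exp\big(k(\lr X+A_T)\big)\le C_ke^{C_k\lr\bx}.
\end{equation}
\end{lem}

\begin{proof}
Let $(Y^0,\zeta^0)$ be the reference solution for $(g^j,f^j)$ started at $(t,\bx)$, and put $\tilde Y=Y-Y^0$. By \eqref{lagrp} and \eqref{ref}, its $\QQ$-drift satisfies
\begin{equation}\label{drift}
\mathcal D_s\ge c|q_s|_*^p-C\lr{X^s}^m-K|\tilde Y_s|.
\end{equation}
Using \eqref{gron}, \eqref{F2} and $m<p$, we obtain with some $c'>0$
$$\tilde Y_t\le C\,\EQ\lr X^m-c'\,\EQ\int_t^T|q|_*^pds\le C\lr\bx^m.$$
For a lower bound we use the control $\hat q=\mathsf q(\zeta,0)$. By \eqref{S1}, $f^j(\zeta)\ge f^j(0)+\hat q\cdot\zeta$, and by \eqref{S2}, $|\hat q|_*\le G(1)$. So the drift of $-\tilde Y$ under the corresponding measure is at least $-K|\tilde Y|-C\lr X^r$. Then \eqref{gron} and \eqref{F2} give $\tilde Y_t\ge-C\lr\bx^r$. As $(t,\bx)$ was arbitrary,
\begin{equation}\label{tildeY}
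|\tilde Y_s|\le C\lr{X^s}^m.
\end{equation}
With \eqref{ref} this proves the bound for $w^j$.

Let $R\ge2C_1\lr\bx$ and $\tau=\inf\{s\ge t:\lr{X^s}\ge R\}\wedge T$. The jumps of $X$ are bounded, so on $[t,\tau]$ we have $|\tilde Y|\le CR^m$ and $\mathcal D\ge c|q|_*^p-CR^m$. In particular
$$\EQ_s\int_{s\wedge\tau}^\tau|q|_*^pds'\le CR^m.$$
In case (a) we apply Lemma \ref{lem:khas} and get, with some $c''>0$,
$$\EQ\exp\Big(c''R^{-m}\int_t^\tau|q|_*^pds\Big)\le2.$$
In case (b), \eqref{S2} with $\eta=0$ and coercivity give $q\cdot Z\ge|Z|^{\ell+1}/K-C$. By Young's inequality, $|Z|^{\ell+1}\le C(1+|q|^p)$. So $\tilde Z=Z-Z^0$ satisfies $|\tilde Z|^2\le C(|q|^p+R^m)$ on $[t,\tau]$. The variable
$$\exp\Big(-\varepsilon(\tilde Y_\tau-\tilde Y_t)+\int_t^\tau\big(\varepsilon\mathcal D-\tfrac12\varepsilon^2|\tilde Z|^2\big)ds\Big)$$
is the terminal value of a stochastic exponential under $\QQ$, so its mean is at most $1$. For a small fixed $\varepsilon$ this gives
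$$\EQ\exp\Big(c''\int_t^\tau|q|_*^pds\Big)\le e^{CR^m}.$$

Recall that $p-m>1$ in case (a), and that $p>\max(m,1)$ in case (b). In both cases Markov's inequality shows that, for all $k,\varepsilon>0$,
$$\QQ(A_\tau\ge\varepsilon R)\le C_{k,\varepsilon}\,e^{-kR}.$$
Take $\varepsilon=1\wedge(k/C(4k))$. By \eqref{F1} with $4k$ in place of $k$,
$$\QQ\big(\lr{X^\tau}\ge R,\ A_\tau<\varepsilon R\big)\le C(4k)\,e^{-4kR+kR+2kR}=C(4k)\,e^{-kR}.$$
Outside these two events we have $\tau=T$ and $\lr X+A_T<2R$. Hence $\QQ(\lr X+A_T\ge2R)\le C_ke^{-kR}$ for all $k>0$ and all $R\ge2C_1\lr\bx$. This implies \eqref{expQ}.
\end{proof}

\subsection{Existence}

Take the solutions for $(g^j,f^j)$ started at $(t,\bx)$ and $(t,\bx')$, and let $q$ be the linearizing control of $(Y,Y')$ on $]t,T]$. By \eqref{compare} and \eqref{F3},
$$w^j(t,\bx')-w^j(t,\bx)\le C|\bx-\bx'|_\infty\Big(\EQ\big((\lr X+\lr{X'})^{2r}e^{C_1A_T}\big)\Big)^{1/2}.$$
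Lemma \ref{lem:loc}, applied to the primed solution, bounds the exponential moments of $\lr{X'}$ and $A_T$. Then \eqref{F1} bounds those of $\lr X$. So the right side is at most $Ce^{C(\lr\bx+\lr{\bx'})}|\bx-\bx'|_\infty$. Let $(Y^j,\zeta^j)$ be the solution along \eqref{forward}. Lemma \ref{lem:ZU} gives
\begin{equation}\label{zetaj}
|\zeta^j_s|_\kappa\le Ce^{C\lr{X^s}}.
\end{equation}

The data with indices $i$ and $j$ differ by at most $C\lr\bx^{r+1}\one_{\lr\bx>i\wedge j}$. By \eqref{compare} and \eqref{expQ},
$$|w^i(t,\bx)-w^j(t,\bx)|\le\frac{Ce^{C\lr\bx}}{i\wedge j}.$$
Under $\PP$ all exponential moments of $\lr X$ are finite. So $(Y^j)$ is a Cauchy sequence in $\mathcal S^2$, and the drivers of all $Y^j$ are bounded by $Ce^{C\lr X}\in L^2$. It\^o's formula for $|Y^i-Y^j|^2$ then shows that $(\zeta^j)$ is a Cauchy sequence in $L^2(\mM)$.

The limit $(Y,\zeta)$ inherits \eqref{zetaj} and the bound for $w^j$. Since $f$ is Lipschitz in $(y,\zeta)$ on each $\R\times\KK_R$, the drivers converge in measure. By dominated convergence, $(Y,\zeta)$ solves \eqref{fbsde}. \qed

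\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

The construction consists of stages that accumulate at time $0$. In each stage a component of $X$ starts from a tiny value $\pm\delta$ and evolves like a geometric Brownian motion. A quadratic generator tilts $W$ upwards, so that this component reaches size one. Such a tilt has a cost, which normally exhausts the range of $Y$. We insert very short intervals, with generators of both signs, on which the cost is refunded. As a result $Y$ depends on the sign of $\pm\delta$ at order one. Repeating this makes $Y$ oscillate as $t\downarrow0$.

\subsection{The data}

For $k\ge k_0$ put
\begin{gather*}
L_k=\exp(2^k),\qquad\delta_k=e^{-L_k},\qquad R_k=\delta_k^{-1/8},\qquad h_k=\delta_k^{1/2},\\
N_k=\lceil L_k^5\rceil,\qquad\lambda_k=\lambda(R_k)\wedge4^k,\qquad B_k=6\cdot2^k/\lambda_k.
\end{gather*}
Then $e^{-\lambda_kB_k}=L_k^{-6}$ and $B_k\ge2^{-k}$. For large $k$ we have $\log\log R_k\ge2^{k-1}$. So the substitution $y=\log\log R$ in \eqref{test} shows that $\sum_kB_k<\infty$. We take $k_0$ so large that $2^{-k_0}\le T$ and $\sum_{k\ge k_0}B_k\le\frac16$, and that all statements made below for large $k$ hold for $k\ge k_0$.

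Let $t_k=2^{-k}$. \emph{Stage $k$} is the interval $]t_{k+1},t_k]$. Within a stage we drop the index $k$ from $L,R,h,N,B$.

\paragraph{The generator.}
Divide stage $k$ into $N$ \emph{cycles} of equal length. Each cycle consists of a \emph{slow} interval, followed by two \emph{fast} intervals of length $h$. Let $s$ be the length of a slow interval. For large $k$ we have $s\ge h$ and $2^{-k-2}\le Ns\le1$. On the three intervals of a cycle we set, in this order,
$$f(t,z)=\frac{z^2}2,\qquad f(t,z)=\frac{\lambda_k}2(z^2-R^2)^+,\qquad f(t,z)=-\frac{\lambda_k}2(z^2-R^2)^+.$$
After $t_{k_0}$ we set $f=0$. On the fast intervals $f$ vanishes for $|z|\le R_k$, and $\lambda_k\le\lambda(R_k)$. Hence Assumption \ref{ass:Y}(iii) holds.

\paragraph{A functional for each stage.}
For $\bx=(\bx^{(1)},\bx^{(2)})\in D$, let $\xi_j,\xi'_j,\xi''_j$ be the increments of $\bx^{(1)}$ over the three intervals of cycle $j$, each divided by the square root of the length of its interval. Put
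$$c=-\log\frac{1+e^{-B}}2\in\Big[\frac B4,\frac B2\Big].$$
Choose $\vartheta',\vartheta''$ such that a standard normal variable exceeds $\vartheta'$ with probability $e^{-\lambda_kB}$ and exceeds $\vartheta''$ with probability $e^{-\lambda_kc}$.

We say that cycle $j$ \emph{stops with $-1$} if $\xi_j<0$ and $\xi'_j<\vartheta'$. If this is not the case and $\xi''_j<\vartheta''$, it \emph{stops with $+1$}. Otherwise it is \emph{passed}. The \emph{outcome} of the stage is the value of the first cycle that stops. If all cycles are passed, the outcome is the \emph{signal}
$$\chi\Big(\sup_t\big(\bx^{(2)}_t-\bx^{(2)}_{t_{k+1}}\big)\Big)-\chi\Big(\sup_t\big(\bx^{(2)}_{t_{k+1}}-\bx^{(2)}_t\big)\Big),\qquad\chi(y)=(4y-1)^+\wedge1,$$
where the suprema are taken over $[t_{k+1},t_k]$.

Call the increments \emph{regular} if $|\xi_j|$, $|\xi'_j-\vartheta'|$ and $|\xi''_j-\vartheta''|$ are at least $h$ for all $j$. On regular increments, the outcome is a $1/h$-Lipschitz function of the increments and the signal, for the maximum norm. Extend it to a $1/h$-Lipschitz function on $\R^{3N}\times[-1,1]$ with values in $[-1,1]$. This defines a measurable functional $F_k\colon D\to[-1,1]$ of the path on $[t_{k+1},t_k]$. It equals the outcome when the increments are regular. Its Lipschitz constant is at most $16h^{-3/2}=16\delta_k^{-3/4}$. Hence $\delta_kF_k$ is $1$-Lipschitz for large $k$.

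\paragraph{The forward process and the terminal condition.}
Let $x=0$ and $g=F_{k_0}$. The first component of $\sigma$ is $1$, so $X^{(1)}=W$. On the slow intervals of stage $k$ the second component is
$$\operatorname{clip}\big(\delta_{k+1}F_{k+1}(\bx)+\bx^{(2)}_t-\bx^{(2)}_{t_{k+1}}\big),\qquad\operatorname{clip}(y)=(-1)\vee y\wedge1,$$
and it is zero at all other times. Thus $\sigma$ is bounded and $3$-Lipschitz, and $g$ is bounded and Lipschitz.

From now on $F_k$ and the increments are evaluated at $X$. The increments are then independent standard normal variables. In stage $k$ the process $S_t=\delta_{k+1}F_{k+1}+X^{(2)}_t-X^{(2)}_{t_{k+1}}$ satisfies $dS=\operatorname{clip}(S)\,dW$ on the slow intervals and is constant on the fast ones. In particular it keeps its sign. Define the event
$$\mathcal A=\Big\{\sqrt s\sum_{j\le N}\xi_j\ge L^2+1\Big\}.$$
Suppose that $F_{k+1}=\pm1$ and that $\mathcal A$ occurs. If $|S|$ stayed below $1$, we would have $|S_{t_k}|\ge\delta_{k+1}e^{L^2+1-1/2}>1$, because $\delta_{k+1}=e^{-L^2}$. So $|S|$ reaches $1$. Since $\delta_{k+1}\le\frac14$, we conclude that
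\begin{equation}\label{signal}
\text{the signal of stage $k$ equals $F_{k+1}$ on }\mathcal A\cap\{|F_{k+1}|=1\}.
\end{equation}

\subsection{The solution on one stage}

Assume that $(Y,Z)$ is a solution satisfying \eqref{expmom}. Attach the exponents $\mu=1,\lambda_k,-\lambda_k$ to the three intervals of a cycle. On such an interval $]t,t']$ we have $f(\cdot,Z)=\frac\mu2Z^2+e$. Here $e=0$ on slow intervals and $|e|\le\frac12\lambda_kR^2$ on fast ones. The process $\exp(\mu(Y+\int e))$ is a local martingale, and by \eqref{expmom} it is a martingale. Hence $Y_t$ differs from $\mu^{-1}\log\E_te^{\mu Y_{t'}}$ by at most $\|e\|_\infty(t'-t)$.

Let $\mathcal E$ be the composition of the $3N$ operators $V\mapsto\mu^{-1}\log\E_te^{\mu V}$ of stage $k$. These operators are monotone and commute with the addition of constants. Therefore
\begin{equation}\label{err1}
|Y_{t_{k+1}}-\mathcal E(Y_{t_k})|\le N\lambda_kR^2h.
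\end{equation}
Irregular increments have little effect on $\mathcal E$. If $|V|,|V'|\le2$ and $V=V'$ whenever the increments are regular, then
\begin{equation}\label{err2}
|\mathcal E(V)-\mathcal E(V')|\le12Ne^{4\lambda_k}h.
\end{equation}
To see this, differentiate $\mathcal E$ along the segment from $V$ to $V'$. The derivative is the conditional mean of $V'-V$ under a measure whose conditional density on each of the $3N$ intervals is at most $e^{4\lambda_k}$. Under this measure each increment is within $h$ of its threshold with probability at most $e^{4\lambda_k}h$. This proves \eqref{err2}.

\begin{lem}\label{lem:stage}
Put $y_{k_0}=1$ and $y_{k+1}=y_k-3B_k$, so that $y_k\ge\frac12$. For all $k\ge k_0$, almost surely, $|Y_{t_k}|\le2-y_k$ and
$$Y_{t_k}\ge y_k\ \text{ on }\{F_k=1\},\qquad Y_{t_k}\le-y_k\ \text{ on }\{F_k=-1\}.$$
\end{lem}

\begin{proof}
For $k=k_0$ we have $Y_{t_k}=F_k$. Assume the claim for $k$. For large $k$,
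\begin{equation}\label{errsum}
N\lambda_kR^2h+12Ne^{4\lambda_k}h+NL^{-6}+e^3L^{-4}\le C/L\le B.
\end{equation}
So the bound for $|Y_{t_{k+1}}|$ follows from \eqref{err1}.

Let $\tilde\PP$ be a measure under which $\xi_1,\dots,\xi_N$ are independent, each with density $\exp(c-B\one_{\xi<0})$ relative to the standard normal law. Under $\tilde\PP$ each $\xi_j$ has second moment $1$ and mean $e^c(1-e^{-B})/\sqrt{2\pi}\ge B/4$. Hence $\sqrt s\sum_j\xi_j$ has variance at most $1$. Its mean is at least $\sqrt{Ns}\sqrt NB/4\ge3L^2$ for large $k$. By Chebyshev's inequality,
$$\tilde\PP(\mathcal A^c)\le L^{-4}.$$
We write $y=y_k-2B$.

\emph{Lower bound on $\{F_{k+1}=1\}$.} Put $\psi=y\one_{\mathcal A}-2\one_{\mathcal A^c}$. Let $\underline V$ be equal to $y_k$ if the first stop has the value $+1$, to $-2$ if it has the value $-1$, and to $\psi$ if all cycles are passed. By \eqref{signal} and the induction hypothesis, $Y_{t_k}\ge\underline V$ when the increments are regular. Put
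$$v_j=\log\tilde\E\big[e^\psi\,|\,\xi_1,\dots,\xi_j\big]\le y.$$
We apply the operators of $\mathcal E$ to $\underline V$ backwards in time. We claim that at the end of cycle $j$, on the event that cycles $1,\dots,j$ are passed, the value is at least
$$\omega_j:=v_j-(N-j)L^{-6}.$$
This is clear for $j=N$. Assume it for $j$, and work on the event that the earlier cycles are passed.

If cycle $j$ has not stopped with $-1$, it is passed with probability $e^{-\lambda_kc}$, and otherwise the value is $y_k$. So the value before the third interval is at least
$$-\frac1{\lambda_k}\log\big(e^{-\lambda_k(\omega_j+c)}+e^{-\lambda_ky_k}\big)\ge\omega_j+c-e^{-\lambda_k(y_k-\omega_j-c)}\ge\omega_j+c-L^{-6}.$$
On the second interval nothing can stop if $\xi_j\ge0$. If $\xi_j<0$, the cycle continues with probability $e^{-\lambda_kB}$. So the value before the second interval is at least $\omega_j+c-B\one_{\xi_j<0}-L^{-6}$. The exponent on the slow interval is $1$. By the definition of $\tilde\PP$, the value before the slow interval is therefore at least $\omega_{j-1}$. This proves the claim, and
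$$\mathcal E(\underline V)\ge v_0-NL^{-6}\ge y-2L^{-4}-NL^{-6}.$$
Now apply \eqref{err2} to $Y_{t_k}$ and $Y_{t_k}\vee\underline V$ on the $\fF_{t_{k+1}}$-measurable event $\{F_{k+1}=1\}$. With \eqref{err1} and \eqref{errsum} we get $Y_{t_{k+1}}\ge y-B=y_{k+1}$ there.

\emph{Upper bound on $\{F_{k+1}=-1\}$.} Put $\bar\psi=-y\one_{\mathcal A}+2\one_{\mathcal A^c}$. Let $\overline V$ be equal to $2$ if the first stop has the value $+1$, to $-y_k$ if it has the value $-1$, and to $\bar\psi$ if all cycles are passed. Then $Y_{t_k}\le\overline V$ when the increments are regular. Define $\bar v_j\ge-y$ from $\bar\psi$ as above, and put $\bar\omega_j=\bar v_j+(N-j)L^{-6}$.

Suppose that the value after passing cycle $j$ is at most $\bar\omega_j$. Before the third interval it is then at most $\bar\omega_j+c$. If $\xi_j\ge0$, the same bound holds before the second interval. If $\xi_j<0$, the value before the second interval is at most
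$$\frac1{\lambda_k}\log\big(e^{\lambda_k(\bar\omega_j+c-B)}+e^{-\lambda_ky_k}\big)\le\bar\omega_j+c-B+L^{-6},$$
because $\bar\omega_j+c-B+y_k\ge B$. So before the slow interval the value is at most $\bar\omega_{j-1}$. By induction,
$$\mathcal E(\overline V)\le\bar v_0+NL^{-6}\le-y+e^3L^{-4}+NL^{-6}.$$
As before, $Y_{t_{k+1}}\le-y_{k+1}$ on $\{F_{k+1}=-1\}$.
\end{proof}

\subsection{Conclusion}

Under $\PP$, the first cycle of stage $k$ stops with $-1$ with probability $\frac12(1-e^{-\lambda_kB_k})$. It stops with $+1$ with probability at least $\frac12(1-e^{-\lambda_kB_k/4})$. The increments are irregular with probability at most $3N_kh_k$. Hence $\PP(F_k=1)$ and $\PP(F_k=-1)$ both tend to $\frac12$. By Lemma \ref{lem:stage},
$$\liminf_{k\to\infty}\PP\big(Y_{t_k}\ge\tfrac12\big)\ge\tfrac12\qquad\text{and}\qquad\liminf_{k\to\infty}\PP\big(Y_{t_k}\le-\tfrac12\big)\ge\tfrac12.$$
But $Y_{t_k}$ converges a.s.\ to the constant $Y_0$. This contradiction shows that no solution satisfies \eqref{expmom}. The last assertion of the theorem follows from Lemma \ref{lem:forward}. \qed

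\appendix
\section{Appendix}

The following is Khasminskii's lemma. It holds on any filtered probability space.

\begin{lem}\label{lem:khas}
Let $\psi\ge0$ be progressively measurable, with $\E_s\int_s^T\psi_{s'}ds'\le B$ for all $s\in[t,T]$. Then
$$\E\exp\Big(\frac1{2B}\int_t^T\psi_sds\Big)\le2.$$
\end{lem}

\begin{proof}
Write $(\int_t^T\psi\,ds)^j$ as $j!$ times an integral over ordered times, and condition successively, starting with the latest time. This gives $\E(\int_t^T\psi\,ds)^j\le j!\,B^j$. Now sum the exponential series.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barles} G. Barles. A weak Bernstein method for fully nonlinear elliptic equations. \emph{Differential Integral Equations} 4 (1991), 241--262.

\bibitem{BBP} G. Barles, R. Buckdahn and E. Pardoux. Backward stochastic differential equations and integral-partial differential equations. \emph{Stochastics Stochastics Rep.} 60 (1997), 57--83.

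\bibitem{BR} P. Briand and A. Richou. On the uniqueness of solutions to quadratic BSDEs with non-convex generators. arXiv:1801.00157.

\bibitem{CN} P. Cheridito and K. Nam. BSDEs with terminal conditions that have bounded Malliavin derivative. \emph{J. Funct. Anal.} 266 (2014), 1257--1285.

\bibitem{DL} F. Da Lio and O. Ley. Convex Hamilton--Jacobi equations under superlinear growth conditions on data. \emph{Appl. Math. Optim.} 63 (2011), 309--339.

\bibitem{Delarue} F. Delarue. On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case. \emph{Stochastic Process. Appl.} 99 (2002), 209--286.

\bibitem{DHB} F. Delbaen, Y. Hu and X. Bao. Backward SDEs with superquadratic growth. \emph{Probab. Theory Related Fields} 150 (2011), 145--192.

\bibitem{DHR} F. Delbaen, Y. Hu and A. Richou. On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 559--574.

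\bibitem{FT} M. Fujii and A. Takahashi. Quadratic-exponential growth BSDEs with jumps and their Malliavin's differentiability. \emph{Stochastic Process. Appl.} 128 (2018), 2083--2130.

\bibitem{GS} C. Geiss and A. Steinicke. Existence, uniqueness and Malliavin differentiability of L\'evy-driven BSDEs with locally Lipschitz driver. \emph{Stochastics} 92 (2020), 418--453.

\bibitem{GLRS} H. Geiss, C. Labart, A. Richou and A. Steinicke. Locally Lipschitz path dependent FBSDEs with unbounded terminal conditions in Brownian and L\'evy settings. arXiv preprint, September 2025.

\bibitem{HRT} K. Hu, Z. Ren and N. Touzi. On path-dependent multidimensional forward-backward SDEs. arXiv:2201.05016.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd edition. Springer, 2003.

\bibitem{Kob} M. Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} 28 (2000), 558--602.

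\bibitem{MWZZ} J. Ma, Z. Wu, D. Zhang and J. Zhang. On well-posedness of forward-backward SDEs---a unified approach. \emph{Ann. Appl. Probab.} 25 (2015), 2168--2214.

\bibitem{MR} F. Masiero and A. Richou. A note on the existence of solutions to Markovian superquadratic BSDEs with an unbounded terminal condition. \emph{Electron. J. Probab.} 18 (2013).

\bibitem{PP} E. Pardoux and S. Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{Richou} A. Richou. Markovian quadratic and superquadratic BSDEs with an unbounded terminal condition. \emph{Stochastic Process. Appl.} 122 (2012), 3173--3208.

\bibitem{SY} C. Stricker and M. Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978), 109--133.

\bibitem{TL} S. Tang and X. Li. Necessary conditions for optimal control of stochastic systems with random jumps. \emph{SIAM J. Control Optim.} 32 (1994), 1447--1475.

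\end{thebibliography}

\end{document}
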